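\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,microtype}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ct}{P_{\mathrm{CT}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\boldmath\textbf{A Short Proof of the $\frac{e}{e-1}$-Approximation for\\ Periodic-Review Stochastic Inventory Control}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Periodic-review stochastic inventory control asks for a replenishment policy that trades off holding against backlogging costs when demands and forecasts are arbitrarily correlated. Segev (2026) recently lowered the best known approximation factor for this problem from $2$ to $\frac{e}{e-1}$. His proof passes to a supermartingale stopping problem, which is then analyzed through a potential function.

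\medskip\noindent We give a short, self-contained proof of this theorem, for the same policy and with the same running time. One conditioning step shows that every policy pays at least a weighted sum of classical ski-rental costs, with policy-independent weights, and that Segev's policy pays exactly this sum. The guarantee then follows from the textbook ski-rental integral. Separately, we show that no policy limited to the same probability oracle attains a smaller factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

A firm that replenishes stock under uncertain demand pays for holding when it orders too early and for backlog when it orders too late. Once demands are correlated and forecasts are revised over time, the best decision may depend on everything observed so far, and dynamic programming becomes impractical. One therefore looks for simple policies whose cost is provably close to that of the best adaptive policy.

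\paragraph{From cost balancing to random thresholds.} The dual-balancing policy of \citet{lprs2007} comes within factor $2$ of this benchmark. That bound stood until \citet{segev2026} proved that his common-threshold policy attains $\frac{e}{e-1}\approx 1.582$. The same constant is the optimal randomized ratio for ski rental, where one rents equipment during a season of unknown length and may buy it at any moment.

\paragraph{Informal contributions.} We show that Segev's theorem follows directly from the most basic form of ski rental, with a fixed purchase price. The difficulty in the inventory problem is that the price of ordering a unit moves randomly with the forecasts. We avoid it by charging backlog costs to the realized holding costs of single periods. The resulting proof uses no stopping times, supermartingales, or potentials.

\paragraph{Outline.} Sections~\ref{subsec:model}--\ref{subsec:contributions} describe the model, earlier work, and the theorem. The entire proof is in Sections~\ref{sec:accounting}, \ref{subsec:policy}, and~\ref{subsec:performance}. The lower bound of Section~\ref{subsec:tight} and the extensions in Appendix~\ref{app:extensions} are not needed for it.

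\subsection{Model formulation}\label{subsec:model}

\paragraph{Demands and policies.} We use the model of \citet{segev2026}. There are $T$ periods, with random integer demands $D_1,\ldots,D_T\geq0$ and signals $\zeta_1,\ldots,\zeta_T$, whose joint law is arbitrary and unaffected by our decisions. When period $t$ begins, the available information is $\Hist_t=\sigma(D_1,\ldots,D_{t-1},\zeta_1,\ldots,\zeta_t)$. A policy $P$ then orders an integer quantity $Q_t^P\geq0$, as a function of this information and of an independent random seed. Orders arrive after a fixed lead time $L\geq 0$, so only those of the first $n=T-L\geq1$ periods matter. The system starts empty, and unmet demand is backlogged.

\paragraph{Costs and benchmark.} Write $D_{[t]}=\sum_{s\leq t}D_s$ and $Q^P_{[t]}=\sum_{s\leq t}Q^P_s$, where empty sums are zero. Given deterministic rates $h_t,p_t\geq0$, the cost of $P$ is
\[
F(P)~=~\sum_{t\in[T]}\Big(h_t\cdot[Q^P_{[t-L]}-D_{[t]}]^+ + p_t\cdot[D_{[t]}-Q^P_{[t-L]}]^+\Big),
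\]
and $\opt$ is the infimum of $\E[F(P)]$ over all policies. Expectations without a subscript are over demands, signals, and the seed. Demand is bounded: $D_{[T]}\leq M$ for a known integer $M$, which we may take to be at least $2$. Capping cumulative orders at $M$ never raises the cost, so we assume that $Q^P_{[n]}\leq M$.

\paragraph{Probability oracle.} In period $t$, a policy may request $H_{s,r}(u)=\Pr[D_{[r]}<u\mid\Hist_s]$ for any $s\leq t$, $s\leq r\leq T$, and $u\in[M]$. Queries, exact arithmetic operations, and comparisons take unit time. We discard a null set so that these finitely many probabilities are always nondecreasing in $u$.

\subsection{Directly related work}\label{subsec:related}

\paragraph{Marginal accounting and single units.} Charging an order for all of its future holding costs is due to \citet{lprs2007}, and the unit-by-unit view of inventory systems was developed by \citet{mt2008}. \citet{segev2026} combines the two. The labels, charges, and policy below are his, as are the observations that the policy is feasible and can be run by binary search.

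\paragraph{Supermartingale stopping.} \citet{matzamos2023} introduced the rule that accumulates ratios of waiting cost to stopping price and stops when this clock reaches a random threshold. They analyze it for unit waiting costs, on a tree representation of the price process. Their identity expressing elapsed time as an integral of the price along the clock is the nearest precursor of our Lemma~\ref{lem:decomposition}. Segev decomposes inventory costs at random ordering times and shows that each unit's price is a supermartingale (his Lemmas~2.1 and~2.2). He then proves a weighted stopping theorem, using a truncated clock, a bound on stage charges, a potential inequality, and a telescoping argument from a stopping time onward (his Theorem~3.1 and Lemmas~3.2--3.4). This is the only earlier proof of the inventory guarantee that we know of.

\paragraph{Ski rental.} The threshold density and the integral~\eqref{eq:ski} below are the classical randomized solution of \citet{kmmo1994}, which \citet{kkr2003} carried over to other online problems. \citet{lpr2008} split a deterministic multislope instance into classical instances that share one random draw, and \citet{cgttz2020} handle nonincreasing purchase prices by restarting the classical algorithm. Our reduction is in the spirit of the former, but its weights and season lengths are random, and it holds only in expectation.

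\subsection{Main contributions and technical ideas}\label{subsec:contributions}

Our main contribution is a new proof of the following result. The policy $\ct$ is defined in Section~\ref{subsec:policy}.

\begin{theorem}[{\citealp[Theorem~1.1]{segev2026}}]\label{thm:main}
On every bounded-demand instance, the common-threshold policy satisfies $\E[F(\ct)]\leq\frac{e}{e-1}\cdot\opt$. It can be run with a total of $O(T^3\log M)$ oracle queries and arithmetic operations.
\end{theorem}

\paragraph{Main idea: One ski-rental instance per unit and period.} In expectation, the backlog cost of delaying a unit in period $s$ is a known multiple $\lambda_s$ of the holding costs $a_s+\cdots+a_n$ that ordering it would commit us to. We therefore replace the former by $\lambda_s\cdot(a_s+\cdots+a_n)$ and collect the coefficient of each $a_t$. This coefficient contains $\lambda_s$ for every period $s\leq t$ spent waiting, plus $1$ if the unit is ordered by period $t$. It is thus the cost of a ski-rental strategy with purchase price $1$ and daily rents $\lambda_1,\ldots,\lambda_t$. Such costs can be compared on each realization separately. This one step replaces all six of Segev's statements listed above.

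\section{Marginal Cost Accounting and the Ski-Rental Reduction}\label{sec:accounting}

\subsection{Labels, charges, and clocks}\label{subsec:labels}

Number the units of supply and demand by labels $u\in[M]$. For $t\in[n]$, let
\[
x_t^P(u)=\ind\{Q^P_{[t]}\geq u\},\qquad
a_t(u)=h_{t+L}\cdot\ind\{D_{[t+L]}<u\},\qquad
b_t(u)=p_{t+L}\cdot\ind\{D_{[t+L]}\geq u\}.
\]
In period $t+L$, the labels on hand are those with $D_{[t+L]}<u\leq Q^P_{[t]}$, and the backlogged ones are those with $Q^P_{[t]}<u\leq D_{[t+L]}$. The first $L$ periods cost every policy $K_0=\E[\sum_{t\leq L}p_tD_{[t]}]$. Hence,
\begin{equation}\label{eq:cost}
\E[F(P)]~=~K_0+\sum_{u\in[M]}\sum_{t\in[n]}\E\Big[a_t(u)\,x_t^P(u)+b_t(u)\,\big(1-x_t^P(u)\big)\Big].
\end{equation}
The charges for ordering and for delaying unit $u$ in period $s\in[n]$ are
\begin{equation}\label{eq:charges}
\begin{aligned}
\alpha_s(u)~&=~\E\big[a_s(u)+\cdots+a_n(u)\mid\Hist_s\big]~=~\textstyle\sum_{r=s+L}^T h_r\cdot H_{s,r}(u),\\
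\beta_s(u)~&=~\E\big[b_s(u)\mid\Hist_s\big]~=~p_{s+L}\cdot\big(1-H_{s,s+L}(u)\big).
\end{aligned}
\end{equation}
We define their ratio, and the clock of unit $u$, by
\[
\lambda_s(u)~=~\inf\{c\geq0: c\cdot\alpha_s(u)\geq\beta_s(u)\}
\qquad\text{and}\qquad
z_t(u)~=~\sum_{s\leq t}\lambda_s(u).
\]
That is, $\lambda_s(u)=\beta_s(u)/\alpha_s(u)$, where $0/0=0$ and $\beta/0=\infty$ for $\beta>0$. We use the convention $0\cdot\infty=0$. Then $\beta_s(u)\geq\lambda_s(u)\,\alpha_s(u)$, with equality whenever $\lambda_s(u)$ is finite.

\subsection{The ski-rental decomposition}\label{subsec:decomposition}

The ski-rental cost of a policy $P$, for unit $u$ and a season that ends with period $t$, is
\[
R_t^P(u)~=~x_t^P(u)+\sum_{s\leq t}\lambda_s(u)\,\big(1-x_s^P(u)\big).
\]

\begin{lemma}\label{lem:decomposition}
Every policy $P$ satisfies
\[
\E[F(P)]~\geq~K_0+\sum_{u\in[M]}\sum_{t\in[n]}\E\big[a_t(u)\,R_t^P(u)\big].
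\]
Equality holds if $x_s^P(u)=1$ whenever $\lambda_s(u)=\infty$.
\end{lemma}

\begin{proof}
The seed is independent of the demands and signals, so we may fix its value and assume that $P$ is deterministic. Fix a label $u$, and drop $u$ and $P$ from the notation. Both $x_s$ and $\lambda_s$ are $\Hist_s$-measurable and all terms are nonnegative, so the tower property gives
\[
\E\big[(1-x_s)\,b_s\big]~=~\E\big[(1-x_s)\,\beta_s\big]
~\geq~\E\big[(1-x_s)\,\lambda_s\,\alpha_s\big]
~=~\E\Big[(1-x_s)\,\lambda_s\sum_{t=s}^n a_t\Big].
\]
Under the stated condition, the inequality is an equality. Substitute this for each backlog term in~\eqref{eq:cost}. The total coefficient of $a_t$ is then $x_t+\sum_{s\leq t}\lambda_s(1-x_s)=R_t$.
\end{proof}

\section{The Common-Threshold Inventory Policy}\label{sec:policy}

\subsection{Policy description}\label{subsec:policy}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
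\textbf{\boldmath The common-threshold policy $\ct$ \citep{segev2026}}
\begin{enumerate}
\item Draw a single independent threshold $\rho\in(0,1]$, with density $e^v/(e-1)$.
\item In each period $t\in[n]$, raise the cumulative order quantity $Q_{[t]}$ to the largest label $u\in[M]$ with $z_t(u)\geq\rho$, or leave it at $0$ if there is no such label.
\end{enumerate}}}
\end{center}

\paragraph{Feasibility.} The clock $z_t(u)$ is $\Hist_t$-measurable and nondecreasing in $t$, so the orders are nonanticipatory and nonnegative. By~\eqref{eq:charges}, raising $u$ can only raise $\alpha_s(u)$ and lower $\beta_s(u)$. Therefore $\lambda_s(u)$ and $z_t(u)$ are nonincreasing in $u$, which gives
\begin{equation}\label{eq:threshold}
x_t^{\ct}(u)~=~\ind\{z_t(u)\geq\rho\}.
\end{equation}

\subsection{Performance analysis: Proof of Theorem~\ref{thm:main}}\label{subsec:performance}

Fix the demands and signals, a label $u$, and a period $t\in[n]$, and let $m=m_t(u)=\min\{1,z_t(u)\}$.

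\paragraph{Any policy pays at least $m$.} If $x_t^P(u)=1$, then $R_t^P(u)\geq1$. Otherwise $x_s^P(u)=0$ for all $s\leq t$, and $R_t^P(u)=z_t(u)$. In both cases,
\begin{equation}\label{eq:offline}
R_t^P(u)~\geq~m.
\end{equation}

\paragraph{The common-threshold policy pays at most $\frac{e}{e-1}\cdot m$.} By~\eqref{eq:threshold}, this policy pays the rent $\lambda_s(u)$ only while $z_s(u)<\rho$, so its total rent is below $\rho$. Thus $R_t^{\ct}(u)\leq1+\rho$ if $\rho\leq m$. If $\rho>m$, then $z_t(u)=m<\rho$, so the unit has not been ordered and $R_t^{\ct}(u)=m$. Averaging over the threshold,
\begin{equation}\label{eq:ski}
\E_\rho\big[R_t^{\ct}(u)\big]
~\leq~\frac{\int_0^m(1+v)e^v\dd v+m\int_m^1e^v\dd v}{e-1}
~=~\frac{me^m+m(e-e^m)}{e-1}
~=~\frac{e}{e-1}\cdot m.
\end{equation}

\paragraph{Approximation guarantee.} If $\lambda_s(u)=\infty$, then $z_s(u)\geq\rho$, so Lemma~\ref{lem:decomposition} holds with equality for $\ct$. The weights $a_t(u)$ are nonnegative and do not depend on $\rho$. Hence, for every policy $P$,
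\[
\E[F(\ct)]
~\leq~K_0+\frac{e}{e-1}\cdot\sum_{u\in[M]}\sum_{t\in[n]}\E\big[a_t(u)\,m_t(u)\big]
~\leq~\frac{e}{e-1}\cdot\E[F(P)].
\]
The first inequality uses~\eqref{eq:ski}. The second uses~\eqref{eq:offline}, Lemma~\ref{lem:decomposition} for $P$, and $K_0\geq0$. Taking the infimum over $P$ proves the guarantee.

\paragraph{Running time.} By~\eqref{eq:charges}, one clock value $z_t(u)$ takes $O(T^2)$ queries and operations to compute. Since $z_t(u)$ is nonincreasing in $u$, binary search finds $Q_{[t]}$ from $O(\log M)$ clock values. Over $n\leq T$ periods, the total is $O(T^3\log M)$. \qed

\subsection{Tight example}\label{subsec:tight}

\citet[Sections~4.3 and~5]{segev2026} shows that his factor is tight for $\ct$, and asks for a matching lower bound in the oracle model. Reversing the reduction provides one. Call a policy \emph{oracle-based} if it sees the instance only through $T$, $L$, $M$, the cost rates, the observed history, and the oracle's answers. Such a policy cannot tell when the next informative signal will come, and this moment will serve as the end of the ski season.

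\begin{proposition}\label{prop:lower}
No oracle-based policy, whatever its running time, has an approximation factor below $\frac{e}{e-1}$. This holds even when total demand is at most $1$ and $L=0$.
\end{proposition}

\begin{proof}
Fix an integer $N\geq2$, and set $T=N^2$ and $q=1-1/N$. Let $p_t=N^3$ for all $t$, let $h_T=N$, and let all other holding rates be $0$. One unit is demanded in a random period $J$, where $\Pr[J=t]=N^{-3}$ for each $t\in[T]$. With the remaining probability $q$ there is no demand, and we write $J=\infty$. For $k\in[T]$, instance $I_k$ has constant signals, except that $\zeta_{k+1}=J$ when $k<T$.

In $I_k$, ordering one unit in period $1$ costs at most $N$. Another option is to order in period $J+1$ if $J\leq k$ (and $J<T$), and in period $J$ if $k<J\leq T$. This costs $N^3\cdot\Pr[J\leq k]=k$ in expectation. Hence $\opt(I_k)\leq\min\{k,N\}$.

Now fix the seed of an oracle-based policy. Let $S$ be the first period in which it orders in $I_T$ when no demand occurs, with $S=T+1$ if it never does. Through period $k$, the instances $I_k$ and $I_T$ produce the same histories and oracle answers. So in $I_k$, the policy pays at least $N^3$ when $J\leq\min\{S-1,k\}$. If $S\leq k$, it also pays at least $N$ when $J=\infty$. Its expected cost is therefore at least
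\[
q\cdot\big(\min\{S-1,k\}+N\cdot\ind\{S\leq k\}\big).
\]
As in the standard ski-rental lower bound, draw $k$ with $\Pr[k\geq t]=q^{t-1}$ for $t\in[T]$. If $S\leq T$, the term in parentheses has mean $N(1-q^{S-1})+Nq^{S-1}=N$. If $S=T+1$, its mean is $N(1-q^T)$. On the other hand, $\min\{k,N\}$ has mean $N(1-q^N)$. After averaging over the seed, the approximation factor is at least $q(1-q^T)/(1-q^N)$, which tends to $\frac{e}{e-1}$ as $N\to\infty$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

\paragraph{Stronger oracles.} Proposition~\ref{prop:lower} says nothing about policies that know the law of future signals or can sample from it. Can such access give a smaller factor with a running time polynomial in $T$ and $\log M$?

\paragraph{Capacities and setup costs.} The quantity $K_0+\sum_{u,t}\E[a_t(u)\,m_t(u)]$ is an explicit lower bound on $\opt$, and it remains valid when orders are capacitated or carry setup costs. It ignores both features, however. Can the rents $\lambda_s(u)$ be adjusted to reflect them, so that the comparison still splits into ski-rental instances?

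\begin{thebibliography}{9}

\bibitem[Chawla et~al.(2020)]{cgttz2020}
S.~Chawla, E.~Gergatsouli, Y.~Teng, C.~Tzamos, and R.~Zhang.
Pandora's box with correlations: Learning and approximation.
In \emph{Proceedings of FOCS}, 2020. arXiv:1911.01632.

\bibitem[Karlin et~al.(1994)]{kmmo1994}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
Competitive randomized algorithms for nonuniform problems.
\emph{Algorithmica}, 11(6):542--571, 1994.

\bibitem[Karlin et~al.(2003)]{kkr2003}
A.~R. Karlin, C.~Kenyon, and D.~Randall.
Dynamic TCP acknowledgment and other stories about $e/(e-1)$.
\emph{Algorithmica}, 36(3):209--224, 2003.

\bibitem[Levi et~al.(2007)]{lprs2007}
R.~Levi, M.~P\'al, R.~O. Roundy, and D.~B. Shmoys.
Approximation algorithms for stochastic inventory control models.
\emph{Mathematics of Operations Research}, 32(2):284--302, 2007.

\bibitem[Lotker et~al.(2008)]{lpr2008}
Z.~Lotker, B.~Patt-Shamir, and D.~Rawitz.
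Rent, lease or buy: Randomized algorithms for multislope ski rental.
In \emph{Proceedings of STACS}, pages 503--514, 2008. arXiv:0802.2832.

\bibitem[Ma and Tzamos(2023)]{matzamos2023}
M.~Ma and C.~Tzamos.
Buying information for stochastic optimization.
In \emph{Proceedings of ICML}, 2023. arXiv:2306.03607.

\bibitem[Muharremoglu and Tsitsiklis(2008)]{mt2008}
A.~Muharremoglu and J.~N. Tsitsiklis.
A single-unit decomposition approach to multiechelon inventory systems.
\emph{Operations Research}, 56(5):1089--1103, 2008.

\bibitem[Segev(2026)]{segev2026}
D.~Segev.
Improved approximation guarantees for periodic-review stochastic inventory control.
arXiv preprint, October 2026.

\end{thebibliography}

\appendix
\section{Extensions}\label{app:extensions}

For a fixed label, our comparison uses only two facts: $a_t$ and $b_t$ are nonnegative and integrable, and $(x_t)$ is a nonanticipatory, nondecreasing $0$--$1$ sequence. It therefore also gives the other guarantees of \citet{segev2026}. In the first two cases, we check feasibility as he does.

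\paragraph{Unbounded demand.} Suppose that $\E[D_{[T]}]<\infty$ and $h_T>0$, and let $u$ range over all positive integers. All terms are nonnegative, so the sums can be rearranged as before. As $u\to\infty$, we have $H_{s,r}(u)\to1$ almost surely. Thus $\beta_s(u)\to0$ and $\lim_u\alpha_s(u)\geq h_T>0$, so $z_t(u)\to0<\rho$. The orders are therefore finite, and doubling followed by binary search finds them.

\paragraph{Divisible quantities.} For real demands and orders, let $u$ range over $(0,M]$, define $H_{s,r}$ through regular conditional distributions, and replace sums over labels by integrals. Let $Q_{[t]}$ be the length of the interval $\{u:z_t(u)\geq\rho\}$. Then~\eqref{eq:threshold} fails for at most one label per period, so~\eqref{eq:cost} holds for this policy with $x_t(u)=\ind\{z_t(u)\geq\rho\}$. The rest of the comparison is unchanged.

\paragraph{Weighted supermartingale stopping.} Let $\alpha_1,\ldots,\alpha_{n+1}$ be a nonnegative supermartingale with $\alpha_{n+1}=0$, and let $\beta_1,\ldots,\beta_n$ be nonnegative, adapted, and integrable. Set $a_t=\alpha_t-\E[\alpha_{t+1}\mid\Hist_t]\geq0$ and $b_t=\beta_t$, so that $\E[a_s+\cdots+a_n\mid\Hist_s]=\alpha_s$. For a stopping time $S\in[n+1]$ and $x_t=\ind\{S\leq t\}$, we get
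\[
\sum_{t\in[n]}\E\big[a_tx_t+b_t(1-x_t)\big]~=~\E\Big[\alpha_S+\sum_{t<S}\beta_t\Big].
\]
The one-label comparison now shows that stopping at the first $t$ with $z_t\geq\rho$ is an $\frac{e}{e-1}$-approximation for this objective, which is Segev's Theorem~3.1.

\end{document}
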